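# Minimum-Cost Coded Multicast at Finite Block Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider minimum-cost multicast over coded packet networks when the source codes over blocks of $\delta$ packets. Lun et al. showed that, as $\delta\to\infty$, the minimum cost is the value of a linear program. We give a finite-block form of their theorem and determine its worst-case rate of convergence. With $n$ nodes, $k$ sinks and linear costs, the optimum at block length $\delta$ exceeds the linear program by a factor of at most $1+O(\min\{\sqrt k,\sqrt{n/\delta},n^{3/2}/\delta\})$. Each of the three terms is optimal in a range of the parameters. In particular, the worst ratio for $k$ sinks is $\Theta(\sqrt k)$ at every block length, and it is $(2/\sqrt\pi+o(1))\sqrt k$ as $k,\delta\to\infty$.

For $\delta=1$, the ratio is the advantage of coding over routing, which is the integrality gap of the directed Steiner tree relaxation. We thus show that the $\Omega(\sqrt k)$ bound of Zosin and Khuller is tight. In terms of $n$, we raise the lower bound from $n^{0.0418}$ to $n^{1/10}$ and prove an upper bound of $O(n^{3/7})$.

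**Index Terms.** Block length, coding advantage, directed Steiner tree, integrality gap, multicast, network coding, network optimization.

## I. Introduction

A code in a packet network acts on finitely many packets at a time, and each link carries a whole number of packets per block. The theory of minimum-cost coded multicast ignores this granularity. Building on Ahlswede et al. [2], Lun et al. [1, Theorem 1] proved that a subgraph supports a connection asymptotically if and only if it contains a flow to each sink. For linear costs, the optimum is then the value $C$ of a linear program. For blocks of $\delta$ packets, they proposed rounding every arc rate upward. Their bound on the resulting penalty is proportional to the total cost of all arcs, which may be arbitrarily large relative to $C$. We ask how the true optimum $C_\delta$ compares with $C$.

The question has mostly been studied for $\delta=1$, where $C_1$ is the cost of a directed Steiner tree. Agarwal and Charikar [4] identified the worst ratio $C_1/C$ with the throughput advantage of coding. Zosin and Khuller [5] found networks with ratio about $\sqrt k/2$, and Chekuri et al. [6] studied benefits of this order from the viewpoint of coding. The networks of [5] are exponentially large in $\sqrt k$. In terms of $n$, a polylogarithmic lower bound [7] was improved to $\Omega(n^{0.0418})$ by Li and Laekhanukit [8]. Good upper bounds are known for quasi-bipartite [9], planar [10] and bidirected [11] graphs. For general directed graphs, we know of no earlier upper bound of smaller order than the trivial $k$. The greedy algorithms of Charikar et al. [12] have better guarantees, but relative to $C_1$ rather than $C$.

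We determine the order of the worst ratio as a function of $k$, for every $\delta$, and the worst-case rate at which it tends to one when $\delta\ge n$. The two regimes differ sharply. Blocks of order $n/\varepsilon^2$ packets always come within a factor $1+\varepsilon$ of $C$. Blocks shorter than a small multiple of $n$, depending on $k$, can be as bad as routing, up to a constant factor. We also improve both bounds on $C_1/C$ in terms of $n$, although these do not meet.

Section II treats wireline networks and contains the main theorems. Section III carries them over to lossless wireless networks, and Section IV compares coding with routing. Section V lists what remains open. The longer proofs are in the appendices.

## II. Wireline packet networks

The network is a directed graph $(\mathcal N,\mathcal A)$ with $n$ nodes and $m\le n^2$ arcs. Arc $e$ has cost $a_e\ge0$ per unit rate. A source $s$ transmits to a set $T$ of $k$ sinks at a rate that we normalize to one. We assume that every node is reachable from $s$, and we write $d(u,v)$ for the shortest-path distance under $a$.

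A *cut* is a set $U\subseteq\mathcal N\setminus\{s\}$ that meets $T$. For $z\ge0$, let $z(U)$ be the sum of $z$ over the arcs entering $U$. We say that $z$ *supports rate* $\rho$ if $z(U)\ge\rho$ for all cuts. Equivalently, for each $t\in T$ there is an $s$–$t$ flow $x^{(t)}\le z$ of value $\rho$. Put

$$C=\min\{a\cdot z:\ z\in\mathbb R_+^{\mathcal A}\text{ supports rate }1\},$$

$$C_\delta=\min\{a\cdot w/\delta:\ w\in\mathbb Z_+^{\mathcal A}\text{ supports rate }\delta\}.$$

Thus $C_\delta$ is the optimum of the uncapacitated program of [1] with the constraints $z_e\in\mathbb Z/\delta$ that are set aside there. Clearly $C\le C_\delta\le C_1$.

In an acyclic network, an integer vector $w$ supports an integer rate $h$ if and only if, over a large enough field, some code delivers $h$ packets to every sink using $w_e$ packets on each arc $e$. With cycles, the same rate per block is attained by codes with memory [2], [3]. All our examples are acyclic.

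We begin with a finite-block form of [1, Theorem 1]. It applies to any feasible subgraph.

**Theorem 1.** *Let $z$ support rate 1, and let $\delta\ge1$ be real. There is an integer vector $w$, with $\lfloor\delta z\rfloor\le w\le\lceil\delta z\rceil$ and $a\cdot w\le\delta\,a\cdot z$, that supports rate $\delta-2\sqrt{n\min\{\delta,m\}}$.*

*Proof.* We apply pipage rounding [13] to a concave estimator, as in [14]. Let $\sigma=\min\{\delta,m\}$, and write $\delta z=b+p$ with $b=\lfloor\delta z\rfloor$. The vector $b$ supports rate $\delta-\sigma$, which suffices if $\sigma\le n$. Otherwise let $\lambda=\sqrt{n/\sigma}<1$ and

$$\Phi(p)=\sum_{\text{cuts }U}e^{-\lambda b(U)}\prod_{e\text{ entering }U}\bigl(1-(1-e^{-\lambda})p_e\bigr).$$

For a cut $U$, put $\mu=\delta z(U)\ge\delta$. Since $p(U)\le\min\{\mu,m\}$ and $1-e^{-\lambda}\ge\lambda-\lambda^2/2$, the term for $U$ is at most $\exp(-\lambda\mu+\lambda^2\min\{\mu,m\}/2)$. This decreases in $\mu$, so

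$$\Phi(p)\le2^n\exp(-\lambda\delta+\lambda^2\sigma/2).$$

Round up the fractional coordinates of zero cost, which does not increase $\Phi$. While two fractional coordinates remain, vary them in opposite directions with $a\cdot p$ fixed. The function $\Phi$ is concave along this segment, so we can move to an endpoint without increasing it. Finally, round down the last fractional coordinate, if there is one.

The resulting $w$ costs at most $\delta\,a\cdot z$. Rounding the last coordinate up instead would not have increased $\Phi$, so $e^{-\lambda(w(U)+1)}$ is at most the initial value of $\Phi$. Hence

$$w(U)\ge\delta-1-(\ln2+\tfrac12)\sqrt{n\sigma}\ge\delta-2\sqrt{n\sigma}.\qquad\blacksquare$$

Our main results concern connections at the full rate.

**Theorem 2.** *For every network and every integer $\delta\ge1$,*

$$C_\delta\le C\cdot\min\left\{\frac{4\sqrt k}{\sqrt\pi},\ \Bigl(\frac2{\sqrt\pi}+\frac4{\sqrt\delta}\Bigr)\sqrt k,\ 1+51\sqrt{\frac n\delta},\ 1+\frac{2\sqrt{nm}}\delta\right\}.$$

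**Theorem 3.**

*(a) For each $k\ge2$ there is a constant $K_k$ such that, for every $\delta$, some network with $k$ sinks and at most $K_k\delta$ nodes has*

$$C_\delta/C\ge\frac2{\sqrt\pi}\sqrt k-O(k^{1/4}).$$

*The implied constant is absolute.*

*(b) There is an absolute $c>0$ such that, for each large $n$, some network with at most $n$ nodes has $C=1$ and satisfies*

- *$C_\delta\ge1+c\sqrt{n/\delta}$ for all $\delta$ with $n\le\delta\le cn^2$, and*
- *$C_\delta\ge1+cn^{3/2}/\delta$ for a set of integers $\delta$ of density at least $1/2$.*

The last inequality cannot hold for all $\delta$, since $C_\delta=C$ when $\delta$ clears the denominators of an optimal vertex. For $\delta\ge n$, we deduce the bounds in $n$ from Theorem 1. Part (b) therefore also shows that the rate loss in that theorem has the best possible order in $n$ and $\delta$.

### A. Bounds in terms of the number of sinks

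A *star* $(v,S)$, where $S\subseteq T$, consists of a shortest path from $s$ to $v$ and a shortest path from $v$ to each sink of $S$. It *covers* $S$ at cost $d(s,v)+\sum_{t\in S}d(v,t)$. If a multiset of stars covers every sink $\delta$ times, then the sum of their paths supports rate $\delta$.

Call $y\in\mathbb R_+^T$ *admissible* if each star $(v,S)$ costs at least $\sum_{t\in S}y_t$. Equivalently,

$$\sum_{t\in T}\bigl(y_t-d(v,t)\bigr)_+\le d(s,v)\qquad\text{for all }v\in\mathcal N.\tag{1}$$

These are the usual dual constraints of facility location. We convert them into a solution of the Lagrangian dual used in [1].

**Proposition 1.** *Every admissible $y$ satisfies $\|y\|_2\le2C/\sqrt\pi$.*

*Proof.* Let $Y=\|y\|_2^2>0$ and

$$\beta(x)=\frac2Y\int_0^\infty e^{-(2xu+u^2)/Y}\,du.$$

Then $\beta$ is positive and decreasing, $\beta(0)=\sqrt{\pi/Y}$, and

$$x\beta(x)-\tfrac Y2\beta'(x)=1.\tag{2}$$

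Define

$$J_t(v)=(y_t-d(v,t))_+,\qquad\varphi_t(v)=\tfrac12\beta(d(s,v))\bigl(y_t^2-J_t(v)^2\bigr).$$

We have $\varphi_t(t)=0$. By (1), $J_t(s)=0$, so $\sum_t\varphi_t(s)=\sqrt{\pi Y}/2$.

Fix an arc $e=(u,v)$. For $0\le\xi\le a_e$, let

$$D(\xi)=d(s,u)+\xi,\qquad j_t(\xi)=(J_t(v)-a_e+\xi)_+,\qquad g_t=\tfrac12\beta(D)(y_t^2-j_t^2).$$

The triangle inequality gives $j_t(0)\le J_t(u)$ and $D(a_e)\ge d(s,v)$. Hence $g_t(0)\ge\varphi_t(u)$ and $g_t(a_e)\le\varphi_t(v)$. By (1),

$$\sum_tj_t(\xi)\le(d(s,v)-a_e+\xi)_+\le D(\xi).$$

Each $g_t$ is non-increasing. By (2), almost everywhere,

$$-\sum_tg_t'\le-\tfrac Y2\beta'(D)+\beta(D)\sum_tj_t\le1.$$

Integrating gives $\sum_t(\varphi_t(u)-\varphi_t(v))_+\le a_e$. For an optimal $z$ with unit flows $x^{(t)}\le z$, we conclude that

$$C\ge\sum_t\sum_{(u,v)\in\mathcal A}x^{(t)}_{uv}\bigl(\varphi_t(u)-\varphi_t(v)\bigr)=\sqrt{\pi Y}/2.\qquad\blacksquare$$

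**Proposition 2.** *Any $j$ sinks can be covered, in polynomial time, by stars of total cost at most $4C\sqrt{j/\pi}$.*

*Proof.* We use the two-level greedy rule of [12]: repeatedly take the star of least cost per newly covered sink. Suppose that $i$ sinks remain and that this least ratio is $\alpha$. The vector equal to $\alpha$ on the remaining sinks and zero elsewhere is admissible, so $\alpha\le2C/\sqrt{\pi i}$. The total cost is therefore at most $(2C/\sqrt\pi)\sum_{i\le j}i^{-1/2}$. ∎

This gives the first bound of Theorem 2.

For the second, consider fractional covers of $T$ by stars. By duality, their minimum cost is the maximum of $\|y\|_1$ over admissible $y$, which is at most $2C\sqrt{k/\pi}$. Take an independent Poisson number of copies of each star, with mean $\delta$ times its weight in an optimal cover.

For $1\le j\le\delta$, let $S_j$ be the set of sinks covered at most $\delta-j$ times. The Poisson tail bound gives $\mathbb E|S_j|\le ke^{-j^2/(2\delta)}$. Cover each $S_j$ once more using Proposition 2. Every sink is now covered at least $\delta$ times, and the expected total cost is at most

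$$C\sqrt{k/\pi}\,\Bigl(2\delta+4\sum_{j\ge1}e^{-j^2/(4\delta)}\Bigr)\le C\sqrt k\,\Bigl(\frac{2\delta}{\sqrt\pi}+4\sqrt\delta\Bigr).$$

### B. Bounds in terms of the number of nodes

Applying Theorem 1 with $\delta+2\sqrt{nm}$ in place of $\delta$ gives the fourth bound of Theorem 2.

If $\delta\ge n$, apply it instead with $\delta'=\delta+6\sqrt{n\delta}\le7\delta$. The rate loss is at most $2\sqrt{7n\delta}<6\sqrt{n\delta}$, so $C_\delta\le(1+6\sqrt{n/\delta})C$.

Short blocks need a different argument, which completes the proof of Theorem 2.

**Proposition 3.** *If $\delta\le n$, then $C_\delta\le51\sqrt{n/\delta}\,C$.*

*Proof.* See Appendix A. ∎

### C. Networks that require long blocks

We prove Theorem 3(b) in Appendix B. For part (a), and again in Section IV, we use a multilayer extension of the construction in [5], [8].

A *template* consists of an acyclic directed graph $(V,E)$, a set of *entry* vertices, a number $L>0$ and, for each $v\in V$, a cost $c_v\ge1$ and a vector $J_v\in\mathbb R_+^T$. We require

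$$\|J_v\|_1\le c_v\ \text{ for entries }v,\qquad\|(J_v-J_u)_+\|_1\le\min\{c_u,c_v\}\ \text{ for }(u,v)\in E.\tag{3}$$

To form its network, replace each $v$ by an arc $(v^-,v^+)$ of cost $c_v$. Then add the following arcs of zero cost:

- $(u^+,v^-)$ for each $(u,v)\in E$;
- $(s,v^-)$ for each entry $v$;
- $(v^+,t)$ whenever $J_v(t)\ge L$.

Suppose that, for each $t$, we have a random path $P_t$ from an entry to a vertex $v$ with $J_v(t)\ge L$. These paths define unit flows, so

$$C\le\Lambda:=\sum_{v\in V}c_v\max_t\Pr(v\in P_t).$$

**Proposition 4.** *The network of a template has $C_1\ge kL$. Moreover, let $0<\eta\le1$, and let $N\ge\delta kL(61|V|)^{1/\eta}$ be an integer. Then some network with $k$ sinks and $2N|V|+k+1$ nodes has $C\le\Lambda$ and $C_\delta\ge kL/(2+\eta)$. If $J_v=0$ at all entries, the last bound improves to $kL/(1+\eta)$.*

*Proof.* See Appendix C. ∎

*Proof of Theorem 3(a).* Let $L=k$ and $V=\{0,\dots,L\}^T$, with $c_v=1$ and $J_v=v$. The only entry is $0$, and each edge raises one coordinate by one. Condition (3) holds.

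The path $P_t$ proceeds in stages $i=1,\dots,k$. In stage $i$, with probability $i/(2k-i)$, it raises coordinate $t$ to $L$ and stops. Otherwise it picks uniformly one of the $k-i$ zero coordinates other than $t$, and raises it to a uniform level in $\{1,\dots,L\}$.

Let $u_{i-1}$ be the probability of reaching stage $i$, and put

$$b_i=\frac{2k}{2k-i}\,u_{i-1},\qquad Q_i=\binom kiL^i.$$

At the start of stage $i$, the position is uniform over $\binom{k-1}{i-1}L^{i-1}=iQ_i/(kL)$ vertices. Let $v$ be one of the $Q_i$ vertices with $i$ non-zero coordinates. Summing over the coordinate raised last, we obtain

$$\Pr(v\in P_t)=\begin{cases}b_iL/(2Q_i)&\text{if }v_t>0,\\ b_iM(v)/Q_i&\text{if }v_t=0,\end{cases}\qquad M(v)=\frac1i\sum_{t':\,v_{t'}>0}(L+1-v_{t'}).$$

For uniform such $v$, the variable $M(v)$ has mean $(L+1)/2$ and standard deviation at most $L/\sqrt i$. Therefore

$$\Lambda\le1+L\sum_{i=1}^kb_i\Bigl(\frac12+\frac2{\sqrt i}\Bigr).$$

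Now $u_{i-1}\le e^{-i(i-1)/(4k)}$ and $2k/(2k-i)\le e^{i/k}$, so $b_i\le e^{-(i^2-5i)/(4k)}$. Comparison with integrals gives

$$\sum_ib_i\le\sqrt{\pi k}+O(1),\qquad\sum_ib_i/\sqrt i=O(k^{1/4}).$$

Hence $\Lambda\le L(\sqrt{\pi k}/2+O(k^{1/4}))$. Apply Proposition 4 with $\eta=1/k$. ∎

## III. Wireless packet networks

In the lossless wireless model of [1], a packet sent on a hyperarc $(i,J)$ reaches every node of $J$. Replace the hyperarc by an arc of the same cost from $i$ to a new node, followed by free arcs to $J$. This preserves $C$, $C_\delta$ and $k$, so the first two bounds of Theorem 2 hold unchanged.

The same reduction shows that $z$ supports rate $\rho$ if and only if, for every cut $U$ of the original nodes,

$$\sum_{(i,J):\ i\notin U,\ J\cap U\ne\emptyset}z_{iJ}\ge\rho.$$

The proof of Theorem 1 uses only that there are at most $2^n$ constraints, each with coefficients in $\{0,1\}$. So that theorem, the fourth bound of Theorem 2, and the third bound for $\delta\ge n$ all hold with $n$ the number of original nodes and $m$ the number of hyperarcs. The lower bounds carry over because a graph is a hypergraph.

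## IV. Comparison with routed packet networks

Theorems 2 and 3 show that the largest advantage $C_1/C$ for $k$ sinks lies between $(2/\sqrt\pi-o(1))\sqrt k$ and $(4/\sqrt\pi)\sqrt k$. One might expect the corresponding bound $O(\sqrt n)$ to be tight as well. It is not.

**Theorem 4.**

*(a) Every network satisfies $C_1=O((nk^2)^{1/7})\,C$. In particular, $C_1=O(n^{3/7})\,C$.*

*(b) For each large $n$, some network with at most $n$ nodes has $C_1/C\ge n^{1/10}$. Whenever $n/\delta$ is large, some network with at most $n$ nodes has $C_\delta/C\ge(n/\delta)^{1/30}$.*

Part (a) is proved in Appendix D. For part (b), we need sets with few midpoints. For $X\subset\mathbb Z^\nu$, let

$$\operatorname{Mid}(X)=\{(x+x')/2:\ x,x'\in X,\ x\ne x',\ x\equiv x'\ (\mathrm{mod}\ 2)\}.$$

The use of midpoints in high-dimensional balls comes from the induced-matching construction of Alon, Moitra and Sudakov [15], which builds on work of Fox and Loh. Thinning by a hash that respects midpoints is a device of Coppersmith and Winograd [16].

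**Proposition 5.** *Fix $0<r<1$. For large $\nu$, there are a set $X\subset\mathbb Z^\nu$, a group $G$ of odd prime order, and a homomorphism $\psi:\mathbb Z^\nu\to G$ that is injective on $X$, such that*

$$|X|,\,|G|=\Bigl(\frac4{1-r^2}\Bigr)^{\nu/2}e^{o(\nu)},\qquad\frac{|\operatorname{Mid}(X)|}{|X|}\le\Bigl(\frac{1+r}2\Bigr)^{\nu/2}e^{o(\nu)}.$$

*Proof.* See Appendix E. ∎

*Proof of Theorem 4(b).* Given such a triple, let $M=\psi(\operatorname{Mid}(X))$. This set is non-empty because $|X|>2^\nu$. For $B=(b,p)\in G\times\{0,1\}^\nu$, $A\in G$ and $x\in X$, define

$$T_B=\{b+\psi(x')/2:\ x'\in X,\ x'\equiv p\ (\mathrm{mod}\ 2)\},\qquad B(A,x)=(A+\psi(x)/2,\ x\bmod2).$$

Then

$$A+\psi(x)\in T_{B(A,x)}\subseteq(A+M)\cup\{A+\psi(x)\}.\tag{4}$$

Take two triples in the same dimension, with $r_1=5/8$ and $r_2=1/2$, and distinguish them by subscripts. Let $T=G_1\times G_2$ and $L=1$. The template has three layers, in which $A_i$ and $t_i$ range over $G_i$ and $B_i$ ranges over $G_i\times\{0,1\}^\nu$.

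| Vertex $v$ | $J_v$ is the indicator of | $c_v$ |
|---|---|---|
| $(A_1,A_2)$, an entry | $(A_1+M_1)\times(A_2+M_2)$ | $\lvert M_1\rvert\lvert M_2\rvert$ |
| $(A_1,B_2)$ | $(A_1+M_1)\times T_{B_2}$ | $\lvert M_1\rvert$ |
| $(B_1,t_2)$ | $T_{B_1}\times\{t_2\}$ | $1$ |

For $x_i\in X_i$ and $t_2\in T_{B_2}$, the edges are

$$(A_1,A_2)\to(A_1,B(A_2,x_2)),\qquad(A_1,B_2)\to(B(A_1,x_1),t_2).$$

By (4), an edge of the first kind adds at most $|M_1|$ sinks to the indicated set, and an edge of the second kind adds at most one. So (3) holds.

For the sink $t=(t_1,t_2)$, choose $x_i\in X_i$ uniformly and independently, and put $A_i=t_i-\psi_i(x_i)$. Let $P_t$ follow the two edges above, with $B_2=B(A_2,x_2)$. By (4), it ends at a vertex with $J_v(t)=1$.

By injectivity, $P_t$ visits a given vertex of the first two layers with probability at most $1/(|X_1||X_2|)$, and one of the third layer with probability at most $1/|X_1|$. The layers have $k$, $2^\nu k$ and $2^\nu k$ vertices. Hence

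$$\frac\Lambda k\le\frac{|M_1|}{|X_1|}\cdot\frac{|M_2|}{|X_2|}+\frac{|M_1|}{|X_1|}\cdot\frac{2^\nu}{|X_2|}+\frac{2^\nu}{|X_1|}\le\Bigl(\frac{39}{64}\Bigr)^{\nu/2}e^{o(\nu)},$$

because $\frac{13}{16}\cdot\frac34=1-(\frac58)^2=\frac{39}{64}$.

Also $|V|=(16384/117)^{\nu/2}e^{o(\nu)}$. Since

$$(64/39)^{10}>141>16384/117,$$

we have $k/\Lambda\ge|V|^\gamma$ for a fixed $\gamma>1/10$ and all large $\nu$.

Proposition 4 now gives $C_1/C\ge|V|^\gamma$ with $O(|V|)$ nodes. With $\eta=1$, it gives $C_\delta/C\ge|V|^\gamma/3$ with $O(\delta|V|^3)$ nodes. In each case, take the largest $\nu$ for which the network has at most $n$ nodes. ∎

## V. Conclusion

The linear program of [1] describes the cost of coded multicast accurately once the block length is a large multiple of the number of nodes, and we have found the worst-case order of its error from that point on. No block length that is independent of the network size has this property, since the worst ratio then remains of order $\sqrt k$.

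Two quantities are left undetermined. For a fixed block length, including routing, we know the leading constant of $\sqrt k$ only to within a factor of at most two. The exponent of $n$ in the largest coding advantage is known only to lie between $1/10$ and $3/7$. In addition, Theorems 2–4 concern linear costs without capacities. Lossy links, convex costs and decentralized versions of our rounding procedures remain to be studied.

## Appendix A: Proof of Proposition 3

We treat small and large cuts separately, in the spirit of [17]. The exploration below resembles local cut detection [18], and the initial pruning is standard (see, e.g., [10]).

Assume $C>0$, since otherwise every sink has a free path. In an optimal solution, the flow paths to each sink have mean length at most $C$. At least half of the flow therefore uses paths of length at most $2C$. Delete all nodes farther than $2C$ from $s$. Doubling the solution gives a vector $z$, of cost at most $2C$, that supports rate 1 in the remaining network. Let $r=\lceil\sqrt{n\delta}\rceil$, so that $\delta\le r\le n$.

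*Small cuts.* Give each arc $e$ an independent Poisson process of rate $z_e$, and let $w_e$ count its points in $[0,8r]$. Fix a sink $t$. We claim that, with probability at least $1-e^{-r}$, every cut $U\ni t$ with $|U|\le r$ has $w(U)\ge\delta$.

For a word $\omega\in\{0,1\}^{2r}$, explore as follows. Start with $W=\{t\}$. Read the processes of all arcs entering $W$ simultaneously at unit speed, each from where it was last left. At the $i$th point found, add the tail of its arc to $W$ if $\omega_i=1$ and that tail is not $s$. Stop after $2r$ points.

Since $W$ is always a cut, points arrive at rate at least one. The duration $\tau$ thus satisfies $\mathbb Ee^{\tau/2}\le4^r$. By a union bound, all $4^r$ explorations end by time $8r$, except with probability at most $16^re^{-4r}\le e^{-r}$.

Suppose that they do, and let $U\ni t$ be a cut with $|U|\le r$. Consider the word that adds a tail exactly when it lies in $U$. Its exploration keeps $W\subseteq U$ and makes fewer than $r$ additions. The other points, more than $r$ of them, lie in $[0,8r]$ on arcs entering $U$. This proves the claim.

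*Large cuts.* Choose $4r$ of the remaining nodes independently and uniformly. For each in turn, add to $w$ one packet along a shortest path from $s$ to that node.

By submodularity, the minimum cuts containing $t$ have a smallest member $U_t$. If the next node lies in $U_t$, the minimum cut value rises by at least one. On the event of the claim, $|U_t|>r$ as long as that value is below $\delta$, so each step succeeds with probability at least $r/n$. Since $4r^2/n\ge4\delta$, a Chernoff bound shows that the value stays below $\delta$ with probability at most $e^{-\delta}$.

*Repair.* Each sink now lacks a flow of value $\delta$ with probability at most $2e^{-\delta}$. Serve all such sinks with $\delta$ copies of the cover from Proposition 2. The expected total cost is at most

$$16rC+8rC+4\delta C\sqrt{2ke^{-\delta}/\pi}\le(48+3)\sqrt{n\delta}\,C.\qquad\blacksquare$$

## Appendix B: Proof of Theorem 3(b)

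Let $q$ be a large multiple of four, and let $X$ and $Y$ be disjoint sets of size $q$. Split $X$ into halves $X_1$ and $X_2$. All implied constants below are absolute.

*An expander.* There are a constant $D$ and $D$ perfect matchings between $X_1$ and $X_2$ such that $\Omega(|Z|)$ edges of their union leave each $Z\subset X$ with $|Z|\le q/2$ [19]. Summing over level sets, every $f:X\to\mathbb R$ with median $\mu$ satisfies

$$\sum_x|f(x)-\mu|=O\Bigl(\sum_{\text{edges }\{x,x'\}}|f(x)-f(x')|\Bigr).\tag{5}$$

*Test sets.* Write $\rho(S)=\sum_{y\in S}\rho_y$. We need a list $\mathcal S$ of $512q$ subsets of $Y$, each of size $q/2$, such that

$$\operatorname*{avg}_{S\in\mathcal S}|\rho(S)|=\Omega\bigl(\|\rho\|_2+|\rho(Y)|\bigr)\qquad\text{for all }\rho\in\mathbb R^Y.\tag{6}$$

This is a balanced version of Kashin's embedding, and we include the standard argument.

Generate a balanced sign vector $\sigma$ by pairing the elements of $Y$ at random and giving each pair random opposite signs. Let $\rho$ be a unit vector with $\rho(Y)=0$, and put $Z=\sum_{\text{pairs}}(\rho_y-\rho_{y'})^2$. Then $Z\le2$ and $\mathbb EZ\ge1$. Khintchine's inequality, with its sharp constant, gives

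$$\mathbb E|\langle\sigma,\rho\rangle|\ge\mathbb E\sqrt{Z/2}\ge\tfrac12.$$

Take $256q$ independent copies of $\sigma$. By symmetrization and contraction [20], the expected supremum, over these $\rho$, of the deviation of the empirical mean of $|\langle\sigma,\rho\rangle|$ from its expectation is at most $4\sqrt{q/(256q)}=1/4$. Fix an outcome for which all these empirical means are at least $1/4$. Let $\mathcal S$ list the positive and negative supports of the chosen vectors.

For general $\rho$ with mean-zero part $\rho_0$, the average of $|\rho(S)|$ over the two supports of $\sigma$ is $\frac12\max\{|\langle\sigma,\rho_0\rangle|,|\rho(Y)|\}$. This gives (6).

*The network.* Include arcs $(s,x)$ and $(x,y)$ for all $x\in X$ and $y\in Y$, carrying $w_x$ and $w_{xy}$. For each expander edge $\gamma$, include an arc $(\gamma^-,\gamma^+)$ carrying $w_\gamma$, and free arcs from both ends of $\gamma$ to $\gamma^-$.

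There are two kinds of sink. Each sink $t$ has a weight $\pi_t$ and, for every $x\in X$, a linear form $\beta_{t,x}(w)$.

1. For $S\in\mathcal S$, a sink has free arcs from all $y\in S$. Its weight is $1/(2|\mathcal S|)$, and $\beta_{t,x}=\sum_{y\in S}w_{xy}$.
2. For each matching and each $i\in\{1,2\}$, a sink has free arcs from all $x\in X_i$ and from $\gamma^+$ for all $\gamma$ in that matching. Its weight is $1/(4D)$. We put $\beta_{t,x}=w_x$ if $x\in X_i$. Otherwise $\beta_{t,x}=w_\gamma$, where $\gamma$ is the edge of the matching at $x$.

The weights sum to one, and there are $O(q)$ nodes.

The maximum flow to $t$ is at most

$$F_t(w)=\sum_x\min\{w_x,\beta_{t,x}(w)\}.$$

Indeed, deleting for each $x$ the arcs counted by the smaller term separates $t$ from $s$.

Define the non-negative arc costs by the identity

$$a\cdot w=\sum_t\pi_t\sum_x\frac{w_x+\beta_{t,x}}2=\sum_t\pi_t\Bigl(F_t(w)+\frac12\sum_x|w_x-\beta_{t,x}|\Bigr).\tag{7}$$

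This gives $C\ge1$. The vector with $z_x=z_\gamma=1/q$, $z_{xy}=2/q^2$ and unit rate on the free arcs supports rate 1 at cost 1. So $C=1$.

*Integer solutions.* Let an integer $w$ support rate $\delta$ at cost $\delta+\Delta$. By (7),

$$\sum_t\pi_t\sum_x|w_x-\beta_{t,x}|\le2\Delta,\qquad\delta\le\sum_xw_x\le\delta+2\Delta.$$

The sinks of the second kind give $\sum_{\text{edges}}|w_x-w_{x'}|=O(\Delta)$. Together with (5) and the bounds on $\sum_xw_x$, this yields

$$\sum_x|w_x-\delta/q|=O(\Delta).$$

Let $p=2\delta/q^2$ and $\rho_x=(w_{xy}-p)_{y\in Y}$. The sinks of the first kind and (6) now give

$$\sum_x\bigl(\|\rho_x\|_2+|\rho_x(Y)|\bigr)=O(\Delta).\tag{8}$$

Suppose that $q\le\delta\le q^2/4$, so that $p\le1/2$ and $pq\ge2$. For each $x$, either $|\rho_x(Y)|\ge pq/2$ or $\sum_yw_{xy}\ge pq/2$. In the latter case, integrality gives

$$\|\rho_x\|_2^2\ge\tfrac14\sum_yw_{xy}\ge pq/8.$$

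Each summand of (8) is thus $\Omega(\sqrt{pq})$, and so $\Delta=\Omega(\sqrt{q\delta})$.

Suppose instead that $p$ is at distance at least $1/4$ from the integers. This holds for at least half of the residues of $\delta$ modulo $q^2/2$. Then $\|\rho_x\|_2\ge\sqrt q/4$ for all $x$, and so $\Delta=\Omega(q^{3/2})$.

Taking $q$ as large as the bound of $n$ nodes permits completes the proof. ∎

## Appendix C: Proof of Proposition 4

Along a path to $t$, the coordinate $J(t)$ rises from zero at $s$ to at least $L$. In a Steiner tree, each vertex $v$ that is used has one predecessor. By (3), the total rise of all coordinates on entering $v$ is at most $c_v$. Hence $C_1\ge kL$.

For the second claim, take a random $N$-lift of $(V,E)$ [21]. That is, replace each vertex by $N$ copies with the same data, and each edge by an independent uniform perfect matching. Lifting $P_t$ from a uniform copy of its first vertex shows that $C\le\Lambda$ still holds.

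We claim that, in some lift, every set of $i\le\delta kL$ vertices spans at most $(1+\eta)i$ edges. Let $j=\lfloor(1+\eta)i\rfloor+1$. Since $i\le N/61$, any $j$ specified pairs within such a set are all edges with probability at most $(2/N)^j$. The probability that some set of size $i$ fails is therefore at most

$$\Bigl(\frac{e|V|N}i\Bigr)^i\Bigl(\frac{ei}N\Bigr)^{(1+\eta)i}\le\bigl(e^3|V|(i/N)^\eta\bigr)^i<3^{-i}.$$

These probabilities sum to less than one. Fix a lift with the claimed property.

Let an integer $w$ support rate $\delta$. Write $w_v$ for its value on $(v^-,v^+)$, and put $f_v=c_vw_v$. We may assume that $\sum_vf_v\le\delta kL$, so that $f$ is non-zero on at most $\delta kL$ vertices.

A flow to any sink carries at most $\min\{w_u,w_v\}$ on $(u^+,v^-)$. Sum the rises of $J(t)$ over the flow paths to $t$, and then over all sinks. By (3),

$$\delta kL\le\sum_{\text{entries }v}w_v\|J_v\|_1+\sum_{\text{edges }(u,v)}\min\{f_u,f_v\}.$$

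The first sum is at most $a\cdot w$, and it vanishes if $J_v=0$ at all entries. The second is the integral, over $\theta>0$, of the number of edges spanned by $\{v:f_v>\theta\}$. It is therefore at most $(1+\eta)\,a\cdot w$. ∎

## Appendix D: Proof of Theorem 4(a)

The argument counts three-step walks, as in Ruzsa's triangle inequality and the reconstruction argument of [15].

Let $\operatorname{St}(v,S)$ be the least cost of a set of arcs containing paths from $v$ to all of $S$. It suffices to prove that

$$\min_{\emptyset\ne S\subseteq T}\frac{\operatorname{St}(s,S)}{|S|}=O(n^{1/7}k^{-5/7})\,C.\tag{9}$$

Indeed, we can then apply (9) repeatedly to the uncovered sinks and use $\sum_{j\le k}j^{-5/7}=O(k^{2/7})$.

We may assume that the minimum in (9) is positive, and we scale it to one. With $g=k/C$, we must show that $g^7=O(nk^2)$. We may assume $g\ge1000$.

*Cheaply reachable sinks.* For each node $v$, let $J(v)$ be a set $S\subseteq T$ that maximizes $\frac34|S|-\operatorname{St}(v,S)$. Then, for all nodes $u$,

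$$|J(v)|\le4d(s,v),\qquad\bigl|\{t:d(u,t)\le\tfrac12\}\setminus J(v)\bigr|\le4d(v,u).\tag{10}$$

The first inequality follows from

$$|J(v)|\le\operatorname{St}(s,J(v))\le d(s,v)+\tfrac34|J(v)|.$$

If the second failed, adding those sinks to $J(v)$ through $u$ would increase the objective.

*Two random nodes on a flow path.* Choose $t\in T$ uniformly, and choose a simple path according to a path decomposition of its flow in an optimal solution $z$. The path has length at least one, and its expected length is at most $C$.

For $\xi>0$, let $v(\xi)$ be the head of the arc containing the point at distance $\xi$ from the end of the path. Put $v(\xi)=s$ if the path is shorter than $\xi$. Let $\ell=g/1000$. Define $B=v(\xi)$ and $A=v(\xi')$, where $\xi$ and $\xi'$ are uniform on $[0,\frac12]$ and $[\frac12,\frac12+\ell]$ respectively. Then

$$d(B,t)\le\tfrac12,\qquad d(A,B)\le\ell+\tfrac12,\qquad\mathbb E|J(A)|\le4C.$$

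Write $p$ for the joint, marginal and conditional probabilities of $(t,A,B)$. Let $Z_v$ be the sum of $a_ez_e$ over the arcs entering $v$, so that $\sum_vZ_v=C$. We have

$$p(t,B=v)\le\frac{2Z_v}k,\qquad p(t,A=v)\le\frac{Z_v}{k\ell}\quad(v\ne s).\tag{11}$$

*Three copies.* Draw $B$, and then draw $(t_i,A_i)$ for $i=1,2,3$ independently from the conditional law given $B$. For $i\ne j$, (10) and (11) give

$$\Pr\bigl(t_j\notin J(A_i)\bigr)\le(4\ell+2)\frac{2C}k\le0.012.$$

Let $\sigma=400C$, and let $q(\tau)=\Pr(\tau\in J(A))$ for each fixed sink $\tau$. Consider the following events.

1. $t_2\in J(A_1)\cap J(A_3)$ and $t_1\in J(A_3)$. This fails with probability at most $0.036$. It implies $A_1,A_3\ne s$, since $J(s)=\emptyset$.
2. $|J(A_3)|\le\sigma$ and $q(t_2)\le\sigma/k$. By Markov's inequality, this fails with probability at most $0.02$.
3. For $i=1,3$, either $A_i=s$ or $p(t_i\mid A_i)\le10^5/g^2$. By (11), $\mathbb E[p(t\mid A);A\ne s]\le1/(g\ell)$, so this fails with probability at most $0.02$.
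4. $p(B)\ge1/(100n)$ and $p(t_3\mid A_3,B)\ge p(t_3\mid B)/100$. Summing over the offending outcomes, this fails with probability at most $0.02$.
5. $p(t_2\mid B)\le p(t_3\mid B)$. By symmetry, this has probability at least $1/2$.

Give each possible tuple $(A_1,t_1,B,t_2,A_3)$ that satisfies events 1 and 2 the weight

$$p(A_1)\,p(A_3)\,p(B\mid A_1,t_1).$$

Summing over $B$, then $t_1$, then $A_1$ and $A_3$, and finally $t_2$, we find that the total weight is at most $\sigma\cdot(\sigma/k)^2\cdot k=\sigma^3/k$. The probability of a tuple divided by its weight is

$$\rho=p(t_1\mid A_1)\,p(t_2\mid B)\,\frac{p(A_3\mid B)}{p(A_3)}.$$

So those tuples with $\rho<k/(100\sigma^3)$ have total probability at most $0.01$. Hence some outcome satisfies all five events and has $\rho\ge k/(100\sigma^3)$.

For this outcome, Bayes' rule and event 4 give

$$\frac{p(A_3\mid B)}{p(A_3)}=\frac{p(B\mid A_3,t_3)\,p(t_3\mid A_3)}{p(B)\,p(t_3\mid A_3,B)}\le10^4n\,\frac{p(t_3\mid A_3)}{p(t_3\mid B)}.$$

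Events 1, 3 and 5 then give

$$\frac k{100\sigma^3}\le\rho\le\frac{10^{14}n}{g^4}.$$

Substituting $\sigma=400k/g$ yields $g^7=O(nk^2)$. ∎

## Appendix E: Proof of Proposition 5

Let $R=\nu$, let $W$ be the volume of the Euclidean ball of radius $R$ about the origin of $\mathbb R^\nu$, and let $\Omega$ be the set of its integer points. For fixed $\theta>0$, comparison with unit cubes shows that any ball of radius $\theta R$ contains $\theta^\nu We^{O(\sqrt\nu)}$ integer points. Let $\Omega'$ be the set of integer points of norm at most $R\sqrt{(1+r)/2}$.

Call distinct $x,x'\in\Omega$ *close* if $x\equiv x'\pmod2$ and $(x+x')/2\notin\Omega'$. In that case,

$$\|x'-rx\|^2=(1+r)\|x'\|^2+r(1+r)\|x\|^2-r\|x+x'\|^2<(1-r^2)R^2.$$

Since also $x'\in x+2\mathbb Z^\nu$, each $x$ has at most

$$K=\bigl(\tfrac12\sqrt{1-r^2}\bigr)^\nu We^{c\sqrt\nu}$$

close partners, for a suitable constant $c=c(r)$.

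Choose a prime $P\in[8K,16K]$, and put

$$\mu=\frac{|\Omega|}P=\Bigl(\frac4{1-r^2}\Bigr)^{\nu/2}e^{o(\nu)},\qquad\mu'=\frac{|\Omega'|}P=\mu\Bigl(\frac{1+r}2\Bigr)^{\nu/2}e^{o(\nu)}.$$

Choose a prime $P'\in[8\mu,16\mu]$, and let $G=\mathbb Z/P'\mathbb Z$. Both primes exceed $2R$ for large $\nu$.

Let $h:\mathbb Z^\nu\to\mathbb Z/P\mathbb Z$ be a uniformly random affine map, and let $\psi:\mathbb Z^\nu\to G$ be an independent uniformly random homomorphism. The values of $h$ on $\Omega$ are uniform and pairwise independent. Two distinct points of $\Omega$ collide under $\psi$ with probability $1/P'$.

Put $X_0=\Omega\cap h^{-1}(0)$ and $Y=\Omega'\cap h^{-1}(0)$. Let $F$ be the number of ordered pairs of distinct points of $X_0$ that are close or that collide. Then

$$\mathbb E|X_0|=\mu,\qquad\mathbb E|Y|=\mu',\qquad\mathbb EF\le\frac{\mu K}P+\frac{\mu^2}{P'}\le\frac\mu4.$$

Hence some choice of $h$ and $\psi$ satisfies

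$$|X_0|-F\ge\frac\mu2+\frac\mu{4\mu'}|Y|.$$

Obtain $X$ from $X_0$ by deleting the first member of each pair counted by $F$. Then $\psi$ is injective on $X$, and

$$\mu/2\le|X|\le|G|\le16\mu,\qquad|Y|\le4(\mu'/\mu)|X|.$$

Finally, $X$ has no close pairs, so $\operatorname{Mid}(X)\subseteq\Omega'$. Since $h$ is affine and $P$ is odd, $h$ vanishes on $\operatorname{Mid}(X)$. Thus $\operatorname{Mid}(X)\subseteq Y$. ∎
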